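\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\DeclareMathOperator{\tr}{tr}

\title[The quadratic large sieve in short intervals]{The large sieve for quadratic characters in short intervals and its applications}
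\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a large sieve inequality for pairs of quadratic characters with nearby moduli which is optimal in every range, up to $\epsilon$-powers. It shows that Heath-Brown's inequality localises to short intervals in mean square. We also obtain a power saving on every individual short interval, and give applications to thin hyperbolic regions and to hybrid moments of $L$-functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Large Sieve For Quadratic Characters In Short Intervals}
Bounds for bilinear forms in the Jacobi symbol underlie much of what is known about quadratic $L$-functions \cite{Sound}, $4$-ranks of class groups \cite{FK} and local solubility in families \cite{FI,Wilson}. The classical large sieve is invariant under translation, so shortening the interval of summation improves the bound. The quadratic large sieve has no such invariance, and the aim of this paper is to localise it.

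Let $\sum^*$ denote a sum over positive odd square-free integers, and let $\|a\|$ be the $\ell^2$-norm of a sequence. For $I\subseteq[1,M]$, let $\Delta(I,N)$ be the least constant such that
\[
\sums_{m\in I}\bigg|\sums_{n\leq N}a_n\leg{m}{n}\bigg|^2\leq\Delta(I,N)\|a\|^2
\]
for all complex $a_n$. When $I$ is an interval of length $H\geq1$, the standard bounds are as follows.
\begin{itemize}
\item The classical large sieve \cite[Theorem 7.13]{IK}; compare Elliott \cite{Elliott}:
\begin{equation}\label{classical}\Delta(I,N)\ll H+N^2.\end{equation}
\item Heath-Brown \cite[Theorem 1]{HB}: for any $\epsilon>0$,
\begin{equation}\label{HB}\Delta(I,N)\leq\Delta([1,M],N)\ll_\epsilon(MN)^\epsilon(M+N).\end{equation}
\item Cauchy--Schwarz, followed by \eqref{HB} for the square of the inner sum:
\begin{equation}\label{holder}\Delta(I,N)\ll_\epsilon(MN)^\epsilon H^{1/2}(M+N^2)^{1/2}.\end{equation}
\end{itemize}
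Recent refinements concern long intervals. Wilson \cite{Wilson} retains the logarithmic saving from a multiplicative weight in Elliott's bound, and Jiang, Lau and Tang \cite{JLT} remove the factor $(MN)^\epsilon$ from \eqref{HB} on dyadic ranges. On a short interval one expects that
\begin{equation}\label{conj}
\Delta(I,N)\ll_\epsilon(MN)^\epsilon(H+N).
\end{equation}
However, once $H,N\geq M^{2/3}$, none of \eqref{classical}--\eqref{holder} gains anything from the shortness of $I$. Our main result is the two-variable inequality that \eqref{conj} would imply.

\begin{theorem}\label{pairs}
Let $M\geq H\geq1$, $N\geq1$ and $\epsilon>0$. For any complex numbers $c_{n_1,n_2}$ we have
\[
\sums_{\substack{m_1,m_2\leq M\\|m_1-m_2|\leq H}}\bigg|\sums_{n_1,n_2\leq N}c_{n_1,n_2}\leg{m_1}{n_1}\leg{m_2}{n_2}\bigg|^2\ll_\epsilon(MN)^\epsilon(M+N)(H+N)\|c\|^2.
\]
Apart from the factor $(MN)^\epsilon$, this is best possible for all $M$, $H$ and $N$.
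\end{theorem}

Taking $c_{n_1,n_2}=a_{n_1}a_{n_2}$, we see that every sequence obeys the bound predicted by \eqref{conj} in mean square over the position of the interval.

\begin{corollary}\label{meansquare}
Let $1\leq N\leq H\leq M$ and put $I_j=(jH,(j+1)H]\cap[1,M]$. For any complex $a_n$,
\[
\Bigg(\frac HM\sum_{j\geq0}\bigg(\sums_{m\in I_j}\bigg|\sums_{n\leq N}a_n\leg mn\bigg|^2\bigg)^2\Bigg)^{1/2}\ll_\epsilon M^\epsilon H\|a\|^2.
\]
\end{corollary}

The method also applies to a single interval or arithmetic progression.

\begin{theorem}\label{single}
Let $I\subseteq[1,M]$ be an arithmetic progression of $H$ integers with common difference $q$. Then for $N\geq1$ and $\epsilon>0$,
\begin{equation}\label{single1}
\Delta(I,N)\ll_\epsilon(MN)^\epsilon\big(H+N+q^{1/4}(MN)^{1/2}\big).
\end{equation}
If $q=1$ we also have
\begin{equation}\label{single2}
\Delta(I,N)\ll_\epsilon(MN)^\epsilon\big(H+N^{3/2}+M^{1/3}N^{2/3}\big).
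\end{equation}
\end{theorem}

For intervals, this saves a power over \eqref{HB} whenever \eqref{conj} predicts that one can be saved, namely when $H,N\leq M^{1-\delta}$. It also proves \eqref{conj} in the range
\[
H\geq\min\big\{(MN)^{1/2},\;N^{3/2}+M^{1/3}N^{2/3}\big\}.
\]
We do not prove \eqref{conj} in general. For example, when $H=N=M^{2/3}$ the standard bounds give $M^{1+\epsilon}$. We obtain $M^{5/6+\epsilon}$ on every interval, and the expected $M^{2/3+\epsilon}$ in mean square.

\subsection{Character sums over thin hyperbolic regions}
Theorem \ref{pairs} will be deduced from a bound for narrow sectors. The same bound holds for the thin shells which form the boundary of a hyperbolic height condition, such as those considered in \cite{Wilson}.

\begin{theorem}\label{thin}
Let $M_1,M_2,N_1,N_2,T\geq1$ and $x,\epsilon>0$. For either choice of sign and any complex $c_{n_1,n_2}$,
\begin{multline*}
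\sums_{\substack{m_1\leq M_1,\ m_2\leq M_2\\x\leq m_1m_2^{\pm1}\leq x(1+1/T)}}\bigg|\sums_{n_1\leq N_1,\ n_2\leq N_2}c_{n_1,n_2}\leg{m_1}{n_1}\leg{m_2}{n_2}\bigg|^2\\
\ll_\epsilon\|c\|^2\prod_{i=1}^2(M_iN_i)^\epsilon\bigg(\frac{M_i}{T^{1/2}}+N_i+(M_iN_i)^{1/2}\bigg).
\end{multline*}
\end{theorem}

\subsection{Hybrid mean values}
Let $\mathcal F(Q)$ be the set of non-principal primitive real characters of conductor at most $Q$.

\begin{corollary}\label{hybrid}
Let $Q,T,N\geq1$, let $a_n$ be supported on square-free $n\leq N$, and put
$S(t)=\sum_{\chi\in\mathcal F(Q)}|\sum_na_n\chi(n)n^{it}|^2$. Then
\begin{align}
\int_{-T}^TS(t)\,dt&\ll_\epsilon(QTN)^\epsilon\big(N+QT\min\{T,\,Q^{1/2}+T^{1/2}\}\big)\|a\|^2,\label{hybrid1}\\
\int_{-T}^TS(t)^2\,dt&\ll_\epsilon(QTN)^\epsilon(N+Q)(N+QT)\|a\|^4.\label{hybrid2}
\end{align}
\end{corollary}

In \eqref{hybrid1}, Gallagher's hybrid large sieve \cite{Gallagher} gives the constant $N+Q^2T$, and \eqref{HB} gives $NT+QT$.

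\begin{corollary}\label{fourth}
Put $\mathcal M(t)=\sum_{\chi\in\mathcal F(Q)}|L(\frac12+it,\chi)|^4$. For $Q,T\geq1$ we have
\[
\int_{-T}^T\mathcal M(t)^2\,dt\ll_\epsilon(QT)^{2+\epsilon}\qquad\text{and}\qquad\int_{-T}^T\mathcal M(t)\,dt\ll_\epsilon Q^{1+\epsilon}T^{3/2+\epsilon}.
\]
\end{corollary}

Heath-Brown's bound $\mathcal M(t)\ll(QT)^{1+\epsilon}$ \cite[Theorem 2]{HB} gives $Q^2T^3$ and $QT^2$ respectively, up to $\epsilon$-powers.

\begin{remark}
The constant $N+QT$ in \eqref{hybrid1} is stated in \cite[Lemma 2.1 and \S4]{CZ} and \cite[\S2]{Corrigan} as a consequence of \eqref{HB}. The deduction sketched in \cite{CZ} appeals to Gallagher's argument. That argument needs a large sieve on intervals of length $N/T$ near $N$, which \eqref{HB} does not supply. Indeed, by Lemma \ref{gallagher} below, the constant $N+QT$ is equivalent to \eqref{conj}. We therefore regard it as open.

The analogous deduction for pairs is false. By \eqref{HB}, the kernel $\leg{m_1}{n_1}\leg{m_2}{n_2}$ with $m_i\leq N$ and $n_i\leq Q$ has large sieve constant essentially $N^2+Q^2$. Now twist by $(m_1/m_2)^{it}$ and integrate over $|t|\leq T$. The coefficients $\mathbf 1(m_1=m_2)$ show that the new constant is $\gg NQT$, which exceeds $N^2+Q^2T$ by a factor of order $T^{1/2}$ when $N=QT^{1/2}$.
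\end{remark}

\subsection{The method}
A short interval is detected by the characters $m^{it}$, which leads to the matrices
\[
G_t(n,n')=\sum_mW(m/M)m^{it}\leg m{nn'}.
\]
We measure the whole family $(G_t)$ by the quantity $\|\int G_t\otimes\overline{G_t}\,dt\|^{1/2}$. This is Pisier's operator Hilbert space norm \cite{PisierOH}, and it satisfies a Cauchy--Schwarz inequality due to Haagerup \cite{Haagerup}. The functional equation transfers the twist from $m$ to $n$ and $n'$, and the norm allows us to discard the root number. What remains is the original problem at a smaller scale, so we may iterate.

The iteration, and the removal of integers with small square-free part, follow Heath-Brown \cite{HB}, whose theorem is our starting point. A different positive majorant for the imprimitive character $\leg{\cdot}{nn'}$ is used in \cite{JLT}, and coupled root numbers are treated by Cauchy--Schwarz, in another setting, by de Faveri \cite{deFaveri}.

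In \S\ref{technical} we collect the lemmas we need, and in \S\ref{recursion} we prove the recursion. Theorems \ref{pairs}, \ref{single} and \ref{thin} are deduced in \S\ref{regions}, and Corollaries \ref{hybrid} and \ref{fourth} in \S\ref{applications}.

\section{Technical Lemmas}\label{technical}

We treat one and two variables together. Throughout \S\S\ref{technical}--\ref{recursion} we fix $p\in\{1,2\}$, an integer $q\geq1$ and a real $T\geq1$. Implied constants are independent of $q$ and $T$. We write $m\sim M$ for $M/2<m\leq M$, and $\cS$ for the set of positive square-free integers coprime to $2q$. The letter $\ell$ denotes a prime, and $\tau$ is the divisor function.

Let $\Omega$ be the set of pairs $\omega=(\psi,t)$, where $|t|\leq T$ and $\psi$ is a primitive character whose conductor $q_\psi$ divides $q$. We put $\omega(m)=\psi(m)m^{it}$ and write $\E$ for the uniform average over $\Omega$.

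\subsection{A norm on families of matrices}
For a matrix $Z$, let $\|Z\|$ be the operator norm, $\|Z\|_r$ the Schatten $r$-norm and $\overline Z$ the entrywise conjugate. We write $Z\geq0$ if $Z$ is positive semi-definite, and we put $Z^{[1]}=Z$ and $Z^{[2]}=Z\otimes\overline Z$. For a bounded measurable family $Z=(Z_\omega)_{\omega\in\Omega}$ of square matrices, define
\[
\tn Z=\sup\big(\E\|Y_1^*Z_\omega Y_2\|_p^p\big)^{1/p},
\]
where $Y_1,Y_2$ run over matrices independent of $\omega$ with $\|Y_i\|_{2p}\leq1$. The following facts are standard in operator space theory \cite{Haagerup,PisierOH,PisierLp}. We include the short proofs.

\begin{lemma}\label{norm}
The function $\tn\cdot$ is a seminorm, it is invariant under conjugation, and the following hold.
\begin{enumerate}
\item $\tn Z^p\leq\E\|Z_\omega\|^p$.
\item $\tn{B^*\Lambda C}\leq\sup_\omega\|\Lambda_\omega\|\cdot\tn{B^*B}^{1/2}\,\tn{C^*C}^{1/2}$ for families $B,\Lambda,C$ of compatible sizes.
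\item Let $|\theta(\omega)|\leq1$. If $p=1$ then $\|\E\,\theta Z\|\leq\tn Z$. If $p=2$ then $\|\E\,\theta Z\otimes\overline{Z'}\|\leq\tn Z\,\tn{Z'}$.
\item If every $Z_\omega\geq0$, then $\tn Z^p=\|\E Z^{[p]}\|$.
\item If the $P_j$ are families with $P_{j,\omega}\geq0$, and the matrices $U_j$ are independent of $\omega$, then
\[
\tn{\textstyle\sum_jU_j^*P_jU_j}\leq\|\textstyle\sum_jU_j^*U_j\|\,\max_j\tn{P_j}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions are clear, and (1) is H\"older's inequality for Schatten norms. The same inequality gives
\begin{equation}\label{schatten}
\|Y_1^*B^*\Lambda CY_2\|_p\leq\|\Lambda\|\,\|BY_1\|_{2p}\|CY_2\|_{2p}=\|\Lambda\|\,\|Y_1^*B^*BY_1\|_p^{1/2}\|Y_2^*C^*CY_2\|_p^{1/2},
\end{equation}
and (2) follows by Cauchy--Schwarz in $\omega$.

For (3) with $p=1$, take $Y_1,Y_2$ to be unit vectors. For $p=2$, view $Z\otimes\overline{Z'}$ as the map $S\mapsto ZSZ'^*$ on matrices with the norm $\|\cdot\|_2$. If $\|S\|_2=\|S'\|_2=1$, the singular value decomposition gives $S=Y_1Y_2^*$ and $S'=Y_3Y_4^*$ with all $\|Y_i\|_4=1$. Then
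\[
|\tr(S'^*ZSZ'^*)|=\big|\tr\big((Y_3^*ZY_1)(Y_4^*Z'Y_2)^*\big)\big|\leq\|Y_3^*ZY_1\|_2\|Y_4^*Z'Y_2\|_2,
\]
and we apply Cauchy--Schwarz in $\omega$.

One inequality in (4) follows from (3). For the other, \eqref{schatten} with $B=C=Z^{1/2}$ shows that we may take $Y_1=Y_2=Y$ in the supremum. Put $S=YY^*$, so that $\|S\|_p\leq1$. Then $\|Y^*ZY\|_p^p$ equals $\tr(ZS)$ if $p=1$, and $\tr(SZSZ)=\langle Z^{[2]}S,S\rangle$ if $p=2$. In both cases its average is at most $\|\E Z^{[p]}\|$.

For (5), put $\beta=\max_j\tn{P_j}$. When $p=2$, part (3) gives $0\leq\E P_i\otimes\overline{P_j}\leq\beta^2\,\mathrm{Id}$. Hence
\[
\E\Big(\sum_jU_j^*P_jU_j\Big)^{[2]}=\sum_{i,j}(U_i\otimes\overline{U_j})^*\,\big(\E P_i\otimes\overline{P_j}\big)\,(U_i\otimes\overline{U_j})\leq\beta^2\Big(\sum_jU_j^*U_j\Big)^{[2]},
\]
and we conclude by (4). The case $p=1$ is the same with one factor.
\end{proof}

\subsection{Localisation}
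For $\bfm\in\cS^p$, put $\rho(\bfm)=m_1$ if $p=1$ and $\rho(\bfm)=m_1/m_2$ if $p=2$. A \emph{cell} is a set
\[
\cC(a,x)=\{\bfm\in\cS^p:\ m_i\sim M,\ \ \rho(\bfm)\equiv a\bmod q,\ \ x\leq\rho(\bfm)<xe^{1/T}\},
\]
where $(a,q)=1$ and $x>0$. For $M,N\geq1$, let $\B_p(M,N,T)\geq0$ be the least number such that
\[
\sum_{\bfm\in\cC}\bigg|\sum_{\bfn\in\cS^p,\ n_i\sim N}c_\bfn\prod_{i=1}^p\leg{m_i}{n_i}\bigg|^2\leq\B_p(M,N,T)^p\|c\|^2
\]
for all cells $\cC$ and all $c$. It is non-increasing in $T$. Applying \eqref{HB} in each variable gives
\begin{equation}\label{base}
\B_p(M,N,T)\ll_\epsilon(MN)^\epsilon(M+N).
\end{equation}
Let $A=A(M,N)$ be the matrix with entries $\leg mn$, where $m,n\in\cS$, $m\sim M$ and $n\sim N$. Let $D_\omega$ be the diagonal matrix with entries $\omega(m)$. We define the positive semi-definite family $P(M,N)$ by $P_\omega=D_\omega^*AA^{\mathsf T}D_\omega$. The next lemma is a form of Gallagher's lemma \cite{Gallagher}.

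\begin{lemma}\label{gallagher}
We have $\tn{P(M,N)}\asymp\B_p(M,N,T)$. Moreover, if $q=1$, the left-hand side of Theorem \ref{thin}, restricted to $m_i\sim M_i$ and $n_i\sim N_i$, is
\[
\ll\B_2(M_1,N_1,T)\,\B_2(M_2,N_2,T)\|c\|^2.
\]
\end{lemma}

\begin{proof}
Let $y_\bfm$ denote the rows of $A^{[p]}$. For any vector $b$,
\[
\langle\E P^{[p]}b,b\rangle=\E\Big\|\sum_\bfm b_\bfm\,\omega(\rho(\bfm))y_\bfm\Big\|^2\ll T\sum_{\substack{a\bmod q\\(a,q)=1}}\int_0^\infty\Big\|\sum_{\bfm\in\cC(a,x)}b_\bfm y_\bfm\Big\|^2\frac{dx}x.
\]
Here we used orthogonality of characters and Plancherel's theorem, noting that the Fourier transform of the indicator of $[0,1/T]$ has size $\gg1/T$ on $[-T,T]$. By duality, the integrand is at most $\B_p^p\sum_{\bfm\in\cC(a,x)}|b_\bfm|^2$. The right-hand side is therefore at most $\B_p^p\|b\|^2$, and Lemma \ref{norm}(4) gives $\tn P\ll\B_p$.

Conversely, let $b$ be supported on $\cC(a,x)$ and put $F(t)=\sum_\bfm b_\bfm(\rho(\bfm)/x)^{it}y_\bfm$. Averaging the identity $F(0)=F(t)-\int_0^tF'$ over $t$ gives
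\[
\|F(0)\|^2\ll\E\big(\|F(t)\|^2+\|TF'(t)\|^2\big)\ll\|\E P^{[p]}\|\,\|b\|^2,
\]
because $\psi(\rho(\bfm))$ is constant and $|T\log(\rho(\bfm)/x)|\leq1$ on the cell. By duality, $\B_p\ll\tn P$.

For the last claim, repeat this argument with $m_1m_2^{\pm1}$ in place of $\rho(\bfm)$. With $P_i=P(M_i,N_i)$, it bounds the constant in question by a multiple of $\|\E P_1\otimes P_2\|$ or $\|\E P_1\otimes\overline{P_2}\|$. By Lemma \ref{norm}(3), both are at most $\tn{P_1}\,\tn{P_2}$.
\end{proof}

\subsection{A primitive majorant}
Let $n,n'\in\cS$ with $n,n'\sim N$, and write $r=nn'/(n,n')^2$. For every integer $m\geq1$ we define a matrix $R(m)$ by
\[
R(m)_{n,n'}=\mathbf 1(n\equiv n'\bmod4)\leg mr.
\]
To separate $n$ from $n'$ we use M\"obius inversion in the form
\begin{equation}\label{mobius}
\Phi\Big(\frac n{(n,n')},\frac{n'}{(n,n')}\Big)=\sum_{\substack{g,e\\ge\mid n,\ ge\mid n'}}\mu(e)\,\Phi\Big(\frac ng,\frac{n'}g\Big),
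\end{equation}
which holds for any function $\Phi$.

\begin{lemma}\label{majorant}
\begin{enumerate}
\item For every $m\geq1$, the column vector $v_m=\big(\leg mn\big)_n$ satisfies $0\leq v_mv_m^{\mathsf T}\leq2R(m)$.
\item Let $Y\geq1$, let $|\lambda_k|\leq1$, and let $h$ be multiplicative with $|h(\ell)|\leq2$. Then the matrix with entries $h(r)\sum_{k\leq Y}\mu^2(k)\lambda_kR(k)_{n,n'}$ has norm $\ll_\epsilon(NY)^\epsilon(N+Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(n,m)\neq(n',m)$ then $\leg mr=0$. If both equal $d$ then $\leg mr=\leg m{n/d}\leg m{n'/d}$. Thus
\[
R(m)=\sum_{d\mid m}\sum_{j=1,3}y_{d,j}y_{d,j}^{\mathsf T},\qquad y_{d,j}(n)=\mathbf 1\big((n,m)=d,\ n\equiv j\bmod4\big)\leg m{n/d}.
\]
Since $v_m=y_{1,1}+y_{1,3}$, this proves (1).

For (2), fix the class of $n$ modulo $4$ and apply \eqref{mobius} with $\Phi(a,b)=h(a)h(b)\leg ka\leg kb$. For each $g,e$ we use Cauchy--Schwarz in $k$ and then \eqref{HB}, absorbing $\leg2\cdot$ into the coefficients when $k$ is even. Each $n$ occurs for at most $\tau(n)^2$ pairs $g,e$, and $|h(n/g)|\leq\tau(n)$, so the result follows.
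\end{proof}

\section{The Functional Equation and the Large Sieve}\label{recursion}

Put $X=2qMNT$ and let $0<\eta<1/10$. We write $U\lesssim V$ to mean $U\ll_\eta X^{C\eta}V$ for some absolute constant $C$.

\begin{proposition}\label{step}
Let $M,N\geq1$ and $K=X^\eta qTN^2/M$. Then
\[
\B_p(M,N,T)\lesssim\frac M{(qT)^{1/p}}+N(qT)^{1/2}+\sup_{\substack{1\leq V\leq N\\1\leq J\leq K}}\min\bigg\{\frac MV,\Big(\frac MJ\Big)^{1/2}\bigg\}\B_p(V,J,T),
\]
where the last term is absent if $K<1$.
\end{proposition}

\begin{proof}
Note that $(MK)^{1/2}\lesssim N(qT)^{1/2}$. If $K\geq M/2$ the result follows from \eqref{base}, so we assume that $K<M/2$.

\smallskip\noindent\emph{Step 1: detecting a cell.}
Fix a smooth function $0\leq W\leq1$, supported on $[1/4,2]$ and equal to $1$ on $[1/2,1]$. Its Mellin transform $\widetilde W$ is entire and decays rapidly in vertical strips. Write $m=k(m)u^2$ with $k(m)$ square-free, and set
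\[
G_\omega(K_1,K_2)=\sum_{K_1<k(m)\leq K_2}W(m/M)\omega(m)R(m),\qquad G_\omega=G_\omega(K,2M).
\]
Given a cell $\cC(a,x)$, put $\theta(\omega)=(1-|t|/T)\overline{\psi}(a)x^{-it}$. For positive integers $m_1,m_2$, let $q_1$ be the largest divisor of $q$ coprime to $m_1m_2$. Only the $\psi$ with $q_\psi\mid q_1$ are non-zero at $m_1m_2$, so
\[
\E\,\theta(\omega)\omega(m_1)\overline{\omega(m_2)}=\frac{\phi(q_1)}{2\phi(q)}\,\mathbf 1(m_1\equiv am_2\bmod q_1)\Big(\frac{\sin y}y\Big)^2,\qquad y=\frac T2\log\frac{m_1}{xm_2}.
\]
We take $m_2=1$ when $p=1$. This weight is always non-negative, and it is at least $1/3$ on the cell. Also $k(m)>K$ for square-free $m\sim M$. By Lemma \ref{majorant}(1),
\[
\sum_{\bfm\in\cC(a,x)}\bigotimes_{i=1}^pv_{m_i}v_{m_i}^{\mathsf T}\leq12\,\E\,\theta G^{[p]}.
\]
Lemma \ref{norm}(3) now gives $\B_p(M,N,T)\ll\tn G$.

\smallskip\noindent\emph{Step 2: exceptional twists and small square-free parts.}
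We have $R(ku^2)_{n,n'}=\mathbf 1((u,r)=1)R(k)_{n,n'}$. For $0<K_1<K_2\leq2M$, an application of Lemma \ref{majorant}(2) for each $u$ gives
\begin{equation}\label{crude}
\|G_\omega(K_1,K_2)\|\lesssim\sum_{u\leq(2M/K_1)^{1/2}}\Big(N+\min\Big\{K_2,\frac M{u^2}\Big\}\Big)\ll N\Big(\frac M{K_1}\Big)^{1/2}+(MK_2)^{1/2}.
\end{equation}
As $K\geq N^2/M$, we have in particular $\|G_\omega\|\lesssim M$.

Call $\omega$ \emph{exceptional} if $\psi$ is real and $|t|\leq X^\eta$. There are $O(\tau(q))$ real $\psi$, so the exceptional $\omega$ have measure $\lesssim1/(qT)$. By Lemma \ref{norm}(1), they contribute $\lesssim M(qT)^{-1/p}$ to $\tn G$. From now on $\omega$ is not exceptional, and all families are extended by zero to the exceptional set. Every pole crossed below occurs only for real $\psi$ and has imaginary part $t$. By the decay of $\widetilde W$, such poles contribute $O_\eta(X^{-10})$ to each matrix entry, which is negligible.

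We write $G_\omega=G_\omega(0,2M)-G_\omega(0,K)$ and treat the second matrix first. If $K>N$, then $\|G_\omega(N,K)\|\lesssim(MK)^{1/2}$ by \eqref{crude}. For $k\leq\min\{K,N\}$ we use
\[
\sum_{(u,r)=1}W\Big(\frac{ku^2}M\Big)\omega(u)^2=\frac1{2\pi i}\int_{(2)}\widetilde W(z)\Big(\frac Mk\Big)^zL(2z-2it,\psi^2)\prod_{\ell\mid r}\Big(1-\frac{\omega(\ell)^2}{\ell^{2z}}\Big)dz.
\]
Move the contour to $\Re z=0$. There the $L$-function is $\ll_\eta(qT(1+|z|))^{1/2+\eta}$ by the convexity bound, and Lemma \ref{majorant}(2) applies with $h(r)$ equal to the Euler product. Altogether,
\[
\|G_\omega(0,K)\|\lesssim N(qT)^{1/2},
\]
which is acceptable by Lemma \ref{norm}(1).

\smallskip\noindent\emph{Step 3: the functional equation.}
It remains to treat $G_\omega(0,2M)$, in which $m$ runs over all positive integers. Suppose that $n\equiv n'\bmod4$. Then $r\equiv1\bmod4$, so $\chi_r=\leg\cdot r$ is even and primitive, with Gauss sum $r^{1/2}$. The $(n,n')$ entry is
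\[
\frac1{2\pi i}\int_{(2)}\widetilde W(z)M^zL(z-it,\psi\chi_r)\,dz.
\]
Since $(r,q)=1$, the character $\psi\chi_r$ is primitive. By twisted multiplicativity of Gauss sums, its functional equation reads
\[
L(s,\psi\chi_r)=\gamma_\psi(s)\leg{q_\psi}r\psi(r)r^{1/2-s}L(1-s,\overline\psi\chi_r),
\]
where $\gamma_\psi$ is the factor in $L(s,\psi)=\gamma_\psi(s)L(1-s,\overline\psi)$. This factor is holomorphic for $\Re s<1$, and it is $\ll(q_\psi(1+|\Im s|))^{1/2-\Re s}$ on any fixed vertical line there. Move the contour to $\Re z=-B$, with $B$ large in terms of $\eta$, and expand
\[
L(1-s,\overline\psi\chi_r)=L(2-2s,\overline\psi^2)\sum_{k\geq1}\sum_{f\mid r}\mu^2(k)\mu(f)\overline\psi(kf^2)\leg kr(kf^2)^{s-1}.
\]
The terms with $k>K$ contribute $\ll_BX^{2-\eta B}$, which is negligible. Up to a negligible error, the entry is therefore
\begin{equation}\label{dual}
\sum_{k\leq K}\sum_{f\mid r}\mu^2(k)\mu(f)\overline\psi(kf^2)\leg{kq_\psi}r\frac{\omega(r)}{2\pi i}\int\widetilde W(z)\Xi_\omega(z)M^zr^{1/2-z}(kf^2)^{z-it-1}dz,
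\end{equation}
where $\Xi_\omega(z)=\gamma_\psi(z-it)L(2-2z+2it,\overline\psi^2)$.

In each term of \eqref{dual} we may move the contour to either $\Re z=\frac12-\eta$ or $\Re z=1-\eta$. On both lines we have $\Xi_\omega(z)\lesssim1+|z|$. Indeed, on the first the $L$-function is bounded. On the second it is $\ll_\eta(q_\psi(1+|\Im z-t|))^{1/2}$ by convexity, and this is offset by $\gamma_\psi$. Thus the integrand, without the factor $\widetilde W(z)$, is
\begin{equation}\label{twolines}
\lesssim(1+|z|)\frac1f\Big(\frac Mk\Big)^{1/2}\qquad\text{or}\qquad\lesssim(1+|z|)\frac M{r^{1/2}}
\end{equation}
on the first and second line respectively.

\smallskip\noindent\emph{Step 4: returning to the original problem.}
Apply \eqref{mobius} to \eqref{dual}. In doing so we replace $r$ by $(n/g)(n'/g)$, and $\sum_{f\mid r}\mu(f)$ by $\sum_{f_1\mid n/g}\sum_{f_2\mid n'/g}\mu(f_1)\mu(f_2)$ with $f=f_1f_2$. Write
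\[
n=gf_1\nu,\qquad n'=gf_2\nu',\qquad k=d\kappa\quad\text{with}\quad d\mid2q,\ \kappa\in\cS.
\]
We split the family into $\lesssim1$ pieces. In each piece we fix $q_\psi$, $d$, the classes of $n$ and $\kappa$ modulo $4$, and a range $\kappa\sim J$ with $1\leq J\leq K$. By quadratic reciprocity, within a piece $\leg{kq_\psi}\nu$ is the product of $\leg\nu\kappa$ and a sign depending only on $\nu$.

For each $g,f_1,f_2$ we choose the line which gives the better bound in \eqref{twolines}, with $k$ replaced by $J$ and $r$ by $(N/g)^2$. We also factor
\[
r^{1/2-z}=(N/g)^{1-2z}(n/N)^{1/2-z}(n'/N)^{1/2-z}.
\]
Each piece is then a sum, over the two lines, of integrals $\int\widetilde W(z)(1+|z|)Z_\omega\,dz$. For fixed $z$, the matrix $Z_\omega$ has entries
\[
\sum_{g,e}\sum_{f_1,f_2}\sum_{\substack{\kappa\in\cS\\\kappa\sim J}}\lambda_\omega(g,e,f_1,f_2,\kappa)\,u_{g,e,f_1}(n)\,\omega(\nu)\leg\nu\kappa\,u_{g,e,f_2}(n')\,\omega(\nu')\leg{\nu'}\kappa.
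\]
Here $u_{g,e,f}(n)$ is independent of $\omega$, has modulus at most $2$, and vanishes unless $ge\mid n$ and $gf\mid n$. The coefficient $\lambda_\omega$ is independent of $n,n'$ and satisfies
\[
\lambda_\omega\lesssim\min\bigg\{\frac{Mg}N,\frac1{f_1f_2}\Big(\frac MJ\Big)^{1/2}\bigg\}.
\]

For a triple $j=(g,e,f)$ which occurs, put
\[
V_j=\frac N{gf}\in[1,N],\qquad w_j=\min\bigg\{\frac M{V_j},\Big(\frac MJ\Big)^{1/2}\bigg\}.
\]
Let $i=(g,e,f_1)$ and $j=(g,e,f_2)$. Then $\lambda_\omega\lesssim w_i/f_1$ and $\lambda_\omega\lesssim w_j/f_2$, so that
\begin{equation}\label{lambda}
(w_iw_j)^{-1/2}\lambda_\omega\lesssim(f_1f_2)^{-1/2}.
\end{equation}
For $j=(g,e,f)$, let $U_j$ be the matrix sending a vector $(y_n)$ to $(u_j(gf\nu)y_{gf\nu})_{\nu\in\cS,\,\nu\sim V_j}$, where an entry is zero if $gf\nu\notin\cS$. Let $C_\omega$ be the block column with blocks
\[
w_j^{1/2}A(V_j,J)^{\mathsf T}D_\omega U_j.
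\]
Then $Z_\omega=(\overline{C_\omega})^*\Lambda_\omega C_\omega$. Here $\Lambda_\omega$ is a direct sum, over $g,e,\kappa$, of matrices indexed by $f_1,f_2\leq N$, whose entries are the left-hand side of \eqref{lambda}. Bounding each summand by its Hilbert--Schmidt norm gives $\|\Lambda_\omega\|\lesssim\sum_{f\leq N}1/f\lesssim1$.

Next, $C^*C=\sum_jw_jU_j^*P(V_j,J)U_j$, and $\sum_jU_j^*U_j$ is diagonal with entries at most $4\tau(n)^3$. By Lemma \ref{norm}(2), Lemma \ref{norm}(5) and Lemma \ref{gallagher},
\[
\tn Z\lesssim\tn{C^*C}\lesssim\max_jw_j\tn{P(V_j,J)}\ll\max_jw_j\B_p(V_j,J,T).
\]
Integrating over $z$ and summing over the pieces completes the proof.
\end{proof}

We now iterate this proposition.

\begin{theorem}\label{master}
For $p\in\{1,2\}$, all $M,N,T,q\geq1$ and any $\epsilon>0$, we have
\[
\B_p(M,N,T)\ll_\epsilon X^\epsilon F,\qquad\text{where}\quad F=\frac M{(qT)^{1/p}}+N+q^{1/4}(MN)^{1/2}.
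\]
\end{theorem}

\begin{proof}
Call $\xi>0$ admissible if $\B_p(M,N,T)\ll_\epsilon X^\epsilon M^\xi F$ for all values of the parameters and all $\epsilon>0$. By \eqref{base},
\begin{equation}\label{base2}
\B_p(M,N,T)\ll_\epsilon X^\epsilon\max\{1,(M/N)^{1/2}\}F,
\end{equation}
so $1/2$ is admissible. We claim that if $\xi$ is admissible then so is $\xi/(1+2\xi)$. This gives the admissible values $1/2,1/4,1/6,\ldots$, and hence the theorem.

If $M\leq q^{1/2}N$ then $M+N\leq F$, and \eqref{base} suffices. Otherwise, put $T_0=M/(q^{1/2}N)>1$. We have $M(qT_0)^{-1/p}\leq M(qT_0)^{-1/2}\leq(MN)^{1/2}$. Since $\B_p$ is non-increasing in $T$, we may assume that $T\leq T_0$. Then
\[
(MK)^{1/2}\lesssim N(qT)^{1/2}\leq q^{1/4}(MN)^{1/2}.
\]
For $V\leq N$ and $J\leq K$, the admissibility of $\xi$ gives
\begin{align*}
\min\bigg\{\frac MV,\Big(\frac MJ\Big)^{1/2}\bigg\}\B_p(V,J,T)&\lesssim N^\xi\bigg(\frac MV\cdot\frac V{(qT)^{1/p}}+\Big(\frac MJ\Big)^{1/2}\big(J+q^{1/4}(VJ)^{1/2}\big)\bigg)\\&\lesssim N^\xi F.
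\end{align*}
Taking $\eta$ small in Proposition \ref{step}, we obtain $\B_p(M,N,T)\ll_\epsilon X^\epsilon N^\xi F$. The claim follows on combining this with \eqref{base2}, since
\[
\min\{N^\xi,(M/N)^{1/2}\}\leq(N^\xi)^{1/(1+2\xi)}(M/N)^{\xi/(1+2\xi)}=M^{\xi/(1+2\xi)}.\qedhere
\]
\end{proof}

\section{Character sums over thin regions}\label{regions}

\subsection{Proof of Theorem \ref{thin}}
Decreasing $T$ enlarges the region, and the right-hand side has the same order for all $T\geq M_1+M_2$. We may therefore assume that $T\leq M_1+M_2$. Split all four variables dyadically, at the cost of a power of a logarithm. The result now follows from Lemma \ref{gallagher} and Theorem \ref{master} with $p=2$ and $q=1$.\qed

\subsection{Proof of Theorem \ref{pairs}}
If $m_2\leq2H$ then $m_1\leq3H$. Applying \eqref{HB} twice, these pairs contribute $\ll(MN)^\epsilon(H+N)^2\|c\|^2$.

Split the remaining pairs into ranges $m_2\sim M'$ with $2H<M'\leq M$. In such a range $m_1\leq2M'$ and $|m_1/m_2-1|\leq\min\{1/2,2H/M'\}$. These pairs are covered by $O(1)$ of the sectors in Theorem \ref{thin} with $T=M'/H$, so they contribute
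\[
\ll(MN)^\epsilon(M'H+N^2+M'N)\|c\|^2.
\]
Summing over $M'$ proves the upper bound.

For optimality, note that $(M+N)(H+N)\asymp MH+N^2+MN$. We show that each term is needed.
\begin{itemize}
\item Let $c$ be the indicator of $(1,1)$. The left-hand side counts the pairs $m_1,m_2$. There are $\gg M$ odd square-free integers up to $M$, lying in $O(M/H)$ intervals of length $H$. By Cauchy--Schwarz there are $\gg MH$ pairs.
\item Let $c=1$ on all odd square-free pairs. The term $m_1=m_2=1$ is $\|c\|^4\gg N^2\|c\|^2$.
\item Let $c$ be the indicator of $n_1=n_2$. There are $\gg MN$ coprime pairs of odd square-free $m\leq M$, $n\leq N$. By Cauchy--Schwarz, the terms with $m_1=m_2$ contribute $\gg MN^2\geq MN\|c\|^2$.\qed
\end{itemize}

\subsection{Proof of Theorem \ref{single}}
We may assume that $q\leq M$, since otherwise $H=1$ and $\Delta(I,N)\leq N$. The number $d_0=(m,q)$ is constant on $I$. If $m\in I$ is odd and square-free, then $m'=m/d_0$ is coprime to $2q$. Moreover, $m'$ lies in a progression of $H$ terms with difference $q'=q/d_0$. Write $n=dn'$ with $d\mid q'$ and $(n',q')=1$, so that
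\[
\leg mn=\leg md\leg{d_0}{n'}\leg{m'}{n'}.
\]
By Cauchy--Schwarz we may fix $d$ and a dyadic range $n'\sim N'$, at a cost of $O((MN)^\epsilon)$. The terms with $m'\sim M'$ lie in $O(1)$ cells to the modulus $q'$, with $T=\max\{1,M'/(Hq')\}$. Since $M'/(q'T)\leq H$, Theorem \ref{master} with $p=1$ gives \eqref{single1}.

By the same decomposition, \eqref{single2} will follow once we show that, for $q=1$,
\begin{equation}\label{threehalves}
\B_1(M,N,T)\lesssim M/T+H_0,\qquad H_0=N^{3/2}+M^{1/3}N^{2/3}.
\end{equation}
If $H_0\geq M$ this follows from \eqref{base}. Otherwise, decreasing $T$ if necessary, we may assume that $M/T\geq H_0$. Then $K\leq X^\eta N^{1/2}$ and $NT^{1/2}\leq M/T$.

Let $V\leq N$ and $J\leq K$. If $V<T$, a cell at scale $V$ has $O(1)$ elements, so $\B_1(V,J,T)\ll J$. Suppose instead that $V\geq T$, so that a cell $\cC$ has $O(V/T)$ elements. Let $b(\nu)=\sum^*_{\kappa\sim J}b_\kappa\leg\nu\kappa$. Extracting the greatest common divisor of the two variables, we have
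\[
b(\nu)^2=\sums_g\mathbf 1((\nu,g)=1)\sums_{r\leq J^2}c_g(r)\leg\nu r,\qquad c_g(r)=\sum_{\kappa_1\kappa_2=r}b_{g\kappa_1}b_{g\kappa_2}.
\]
By the divisor bound, $\sum_g\|c_g\|\lesssim\sum_g\sum_\kappa|b_{g\kappa}|^2\lesssim\|b\|^2$. Minkowski's inequality and \eqref{single1} now give
\[
\sum_{\nu\in\cC}|b(\nu)|^4\lesssim\Big(\frac VT+J^2+V^{1/2}J\Big)\|b\|^4\lesssim\Big(\frac VT+N^{1/2}J\Big)\|b\|^4.
\]
Applying Cauchy--Schwarz over $\cC$, we find that in both cases
\[
\B_1(V,J,T)\lesssim V/T+J+N^{3/4}(J/T)^{1/2}.
\]
Proposition \ref{step} then yields
\[
\B_1(M,N,T)\lesssim M/T+NT^{1/2}+N^{3/4}(M/T)^{1/2}\ll M/T,
\]
which proves \eqref{threehalves}.\qed

\section{Applications of the short interval large sieve}\label{applications}

\subsection{Proof of Corollary \ref{hybrid}}
Take $q=1$. Every $\chi\in\mathcal F(Q)$ is the product of a character of conductor dividing $8$ and a symbol $\leg\cdot d$, with $d\leq Q$ odd and square-free. We fix the first factor, separate odd and even $n$, and split both variables dyadically. This bounds $S(t)$ by $O(\log2N)$ times a sum of $O(\log2N\log2Q)$ terms of the form
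\[
\langle P_t(N',Q')a',a'\rangle,\qquad N'\leq N,\quad Q'\leq Q,\quad\|a'\|\leq\|a\|.
\]
Take $Y_1=Y_2=a'/\|a'\|$ in the definition of $\tn\cdot$. By Lemma \ref{gallagher}, each term has $L^p[-T,T]$ norm $\ll T^{1/p}\B_p(N',Q',T)\|a\|^2$.

We now omit $\epsilon$-powers. For $p=2$, Theorem \ref{master} gives
\[
T\B_2^2\ll N^2+Q^2T+NQT\leq(N+Q)(N+QT),
\]
which proves \eqref{hybrid2}. For $p=1$, Theorem \ref{master} and \eqref{threehalves} give respectively
\begin{align*}
T\B_1&\ll N+QT+T(NQ)^{1/2}\ll N+QT^2,\\
T\B_1&\ll N+Q^{3/2}T+N^{1/3}Q^{2/3}T\ll N+Q^{3/2}T+QT^{3/2}.
\end{align*}
Together these prove \eqref{hybrid1}.\qed

\subsection{Proof of Corollary \ref{fourth}}
Put $Y=(2QT)^{1+\epsilon}$. We use the approximate functional equation \cite[Theorem 5.3]{IK} for $L(s,\chi)^2$, with test function $e^{z^2}$. Truncating the sums at $Y$ and opening the weight, we obtain for $|t|\leq T$ that
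\[
|L(\tfrac12+it,\chi)|^2\ll_\epsilon1+Y^{3\epsilon}\int_{|v|\leq\log Y}\bigg|\sum_{n\leq Y}\frac{\tau(n)\chi(n)}{n^{1/2+\epsilon+i(t+v)}}\bigg|\,dv.
\]
Write $n=ku^2$ with $k$ square-free. For fixed $u$, the coefficients in $k$ have $\ell^2$-norm $\ll Y^\epsilon/u$. We apply Minkowski's inequality in $u$ and $v$ for the norm
\[
\bigg(\int_{-T}^T\Big(\sum_{\chi\in\mathcal F(Q)}|\cdot|^2\Big)^2dt\bigg)^{1/4},
\]
and then \eqref{hybrid2} with $N=Y$, absorbing $k^{-iv}$ into the coefficients. This gives
\[
\int_{-T}^T\mathcal M(t)^2\,dt\ll_\epsilon Y^{O(\epsilon)}(Y+Q)(Y+QT)\ll(QT)^{2+O(\epsilon)}.
\]
The second bound follows by Cauchy--Schwarz.\qed

\begin{thebibliography}{99}

\bibitem{Corrigan} C. C. Corrigan, \emph{Mean square values of Dirichlet $L$-functions associated to fixed order characters}, arXiv:2310.16511.

\bibitem{CZ} C. C. Corrigan and L. Zhao, \emph{Zero density theorems for families of Dirichlet $L$-functions}, Bull. Aust. Math. Soc. (2023), arXiv:2211.00260.

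\bibitem{Elliott} P. D. T. A. Elliott, \emph{On the mean value of $f(p)$}, Proc. London Math. Soc. (3) \textbf{21} (1970), 28--96.

\bibitem{deFaveri} A. de Faveri, \emph{Optimal large sieve for fixed order characters}, arXiv:2610.04045.

\bibitem{FK} \'E. Fouvry and J. Kl\"uners, \emph{On the $4$-rank of class groups of quadratic number fields}, Invent. Math. \textbf{167} (2007), 455--513.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{Ternary quadratic forms with rational zeros}, J. Th\'eor. Nombres Bordeaux \textbf{22} (2010), 97--113.

\bibitem{Gallagher} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Haagerup} U. Haagerup, \emph{Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. \textbf{1132}, Springer, 1985, 170--222.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

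\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{JLT} Y. Jiang, Y.-K. Lau and Z. Tang, \emph{The quadratic large sieve on dyadic intervals}, arXiv:2612.48721.

\bibitem{PisierOH} G. Pisier, \emph{The operator Hilbert space $OH$, complex interpolation and tensor norms}, Mem. Amer. Math. Soc. \textbf{122} (1996), no. 585.

\bibitem{PisierLp} G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely $p$-summing maps}, Ast\'erisque \textbf{247} (1998).

\bibitem{Sound} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. (2) \textbf{152} (2000), 447--488.

\bibitem{Wilson} C. Wilson, \emph{An improved large sieve for quadratic characters via Hooley neutralisers and its applications}, arXiv:2506.22667.

\end{thebibliography}

\end{document}
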